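\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\dot{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\De}{\Delta}
\newcommand{\Dj}{\dot{\Delta}}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{Leray's estimate for the stationary Navier--Stokes equations\\
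in endpoint and supercritical Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle\noindent\hrulefill

{\bf Abstract:} Leray's energy estimate controls stationary Navier--Stokes flows driven by large forces in $\dot H^{-1}$, while the theory in critical Besov spaces admits rougher forces but requires them to be small. We prove an a priori estimate, and the existence of solutions, for forces of arbitrary size in $\dot H^{-1}+\B^{-2}_{4,2}$, on $\R^d$ for every $d\geq3$ and on $\T^d$ for every $d\geq2$. For $d=4$ the space $\B^{-2}_{4,2}$ is the endpoint critical space in which Li, Yu and Zhu obtained well-posedness for small forces. For $d\geq5$ it is supercritical. On the torus we then cross the ill-posedness threshold: in every dimension, solutions stay at a bounded distance from any approximate solution in $B^{-\alpha}_{p,\infty}$, however large, if $p>4$ and $\alpha<\frac12-\frac2p$. In particular the equations on $\T^4$ are almost surely solvable for white noise forcing of any strength. Explicit periodic examples in dimensions $d\geq3$ show that the summation index $2$ in the first result and the exponent $\frac12$ in the second cannot be improved.

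{\bf Keywords:} Stationary Navier--Stokes equations, Besov spaces, Large data, A priori estimates

{\bf MSC (2020):} 35Q30; 35B45; 42B37; 35R60

\noindent\hrulefill

\section{Introduction}

Let $\Omega$ be either $\R^d$ with $d\geq3$, or $\T^d=(\R/2\pi\mathbb Z)^d$ with $d\geq2$. A steady incompressible flow in $\Omega$ with velocity $u$ and pressure $\Pi$, driven by a force $f$, obeys
\begin{equation}\tag{SNS}
\begin{cases}
-\De u+u\cdot\na u+\na\Pi=f,\\
\D u=0.
\end{cases}
\end{equation}
On the torus, forces and velocities have mean zero. We measure the force through the Stokes flow $g=(-\De)^{-1}\PP f$ that it generates, where $\PP$ is the Leray projection. Our question is how rough a \emph{large} $g$ can be if it is still to control $u$.

\subsection{Known results}

Leray \cite{Leray} constructed solutions for large forces from the energy inequality
\begin{equation}\label{leray}
\|\na u\|_{L^2}\leq\|\na g\|_{L^2}.
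\end{equation}
His argument works in every dimension, but it needs a full derivative of $g$. For bounded forces, under suitable conditions at infinity, regular solutions are now known to exist in all dimensions; see Wang and Yang \cite{WY} and the references there.

Rougher forces have been treated by perturbation, in spaces that are invariant under the scaling $u\mapsto\lambda u(\lambda\,\cdot)$. Well-posedness then refers to small data.

\begin{theorem}[see \cite{KKS,Tsu,LYZ}]\label{known}
Let $\Omega=\R^d$. The map $g\mapsto u$ in $\B^{d/p-1}_{p,q}$ is
\begin{itemize}
\item well-posed if $1\leq p<d$ {\rm\cite{KKS}}, and if $p=d\in\{3,4\}$ and $q=2$ {\rm\cite{LYZ}};
\item ill-posed if $p>d$, or $p=d$ and $q>2$ {\rm\cite{Tsu}}, and if $p=d\geq4$ and $1\leq q<d/2$ {\rm\cite{LYZ}}.
\end{itemize}
\end{theorem}

See \cite{TsuT} for the torus and \cite{PP} for small data in a capacitary space. Fujii \cite{Fujii} showed that uniqueness fails in the range of \cite{Tsu}, and nonzero unforced weak solutions of low regularity are constructed in \cite{Luo,CH,Zhao}.

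The two theories can be combined when $g$ is the sum of a small critical field and a smooth one. Large very weak solutions in bounded three-dimensional domains were obtained by Kim \cite{Kim}, and the splitting method for the evolution problem goes back to Calder\'on \cite{Cal}. In a critical space, the bound produced by such a splitting depends on the splitting itself and not only on the norm of $g$. In a supercritical space the splitting is in general impossible. The purpose of this paper is to remove both restrictions.

\subsection{New Results}

We write $\D(a\otimes c)=\sum_k\pa_k(a_kc)$ and $\cB(a,c)=-(-\De)^{-1}\PP\D(a\otimes c)$. Then (SNS) becomes
\begin{equation}\tag{rSNS}
u=g+\cB(u,u).
\end{equation}
By a solution we mean a divergence-free $u$ with $\int (u-g)\cdot\De\varphi+\int u\cdot(u\cdot\na\varphi)=0$ for all divergence-free Schwartz fields $\varphi$ (smooth fields on $\T^d$). Put $Z=\B^0_{4,2}(\Omega)$. We replace the Dirichlet integral by
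\begin{equation}\label{E}
\E(v)=\inf\left\{\|\na w\|_{L^2}^2+\|z\|_{Z}^4:\ v=w+z,\ w\in\dot H^1,\ z\in Z,\ \D w=\D z=0\right\}.
\end{equation}
In every dimension the two terms scale in the same way. Our first result is Leray's inequality for this functional.

\begin{theorem}\label{th1}
There is a constant $C=C(d)$ such that the following holds whenever $\E(g)<\infty$.
\begin{enumerate}
\item[\rm(i)] Every solution $u\in L^4(\Omega)$ of {\rm(rSNS)} satisfies
\begin{equation}\label{main}
\E(u)\leq C\,\E(g).
\end{equation}
\item[\rm(ii)] There is a solution $u\in\dot H^1+Z$ of {\rm(rSNS)} that satisfies \eqref{main}.
\end{enumerate}
\end{theorem}

Since $\dot H^1(\R^4)\hookrightarrow Z\hookrightarrow L^4$, we obtain a large-data bound in the endpoint space of \cite{LYZ}.

\begin{corollary}\label{c1}
For every divergence-free $g\in\B^0_{4,2}(\R^4)$, {\rm(rSNS)} has a solution in $\B^0_{4,2}(\R^4)$. Every solution in $L^4(\R^4)$ satisfies
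$$\|u\|_{\B^0_{4,2}}\leq C\big(\|g\|_{\B^0_{4,2}}+\|g\|_{\B^0_{4,2}}^2\big).$$
\end{corollary}

At negative regularity $\cB(g,g)$ is in general undefined, and one has to start from an approximate solution $V$. If its residual is $r=g+\cB(V,V)-V$, then $v=u-V$ must solve
\begin{equation}\tag{pSNS}
v=r+\cB(V,v)+\cB(v,V)+\cB(v,v).
\end{equation}
This equation no longer contains $V\otimes V$. On $\T^d$ we set
$$\N(v)=\E(v)^{1/2}+\|v\|_{B^{1/2}_{2,\infty}},$$
which is finite for divergence-free fields in $H^1+B^{1/2}_{\infty,\infty}$.

\begin{theorem}\label{th2}
Let $\Omega=\T^d$, $d\geq2$, $4<p\leq\infty$ and $\alpha<\frac12-\frac2p$. There are constants $C,K$ depending only on $d,p,\alpha$ with the following property. If $V,r$ are divergence-free, $M\geq1$ and
$$\|V\|_{B^{-\alpha}_{p,\infty}}+\N(r)\leq M,$$
then {\rm(pSNS)} has a solution with $\N(v)\leq CM^K$. If $V$ and $r$ are smooth, every smooth solution obeys this bound.
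\end{theorem}

The products of $V$ and $v$ are defined by the duality of $H^{-s}$ and $H^s$, where $\max(\alpha,0)<s<\frac12$.

\begin{remark}\rm
For $d\geq5$ the range of Theorem \ref{th2} contains the critical exponents $\alpha=1-d/p$ with $d\leq p<2d-4$, for every summation index. The choice $V=g$, $r=\cB(g,g)\in H^1$ shows that (rSNS) is solvable, with a polynomial bound, for every divergence-free $g\in L^p(\T^d)$ with $p>4$, whatever the dimension.
\end{remark}

Neither estimate survives at the next endpoint.

\begin{theorem}\label{th3}
Let $\Omega=\T^d$ with $d\geq3$.
\begin{enumerate}
\item[\rm(i)] There are smooth solutions $u_n$ of {\rm(rSNS)}, unbounded in $\mathcal D'$, whose data $g_n$ tend to zero in $B^0_{\infty,q}$ for every $q>2$.
\item[\rm(ii)] There are smooth solutions $v_n$ of {\rm(pSNS)}, unbounded in $\mathcal D'$, whose data $(V_n,r_n)$ are bounded in $B^{-1/2}_{\infty,\infty}\times B^{1/2}_{\infty,\infty}$.
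\end{enumerate}
\end{theorem}

Thus in the H\"older scale the large-data threshold for (pSNS) is exactly $-\frac12$, and not the exponent $-1$ suggested by scaling. Table \ref{tab} collects the results.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}\hline
Equation & Data of arbitrary size & A priori bound\\\hline
(rSNS) & $g\in\dot H^1$ & holds, Leray \cite{Leray}\\\hline
(rSNS) & $g\in\dot H^1+\B^0_{4,2}$ & holds, Theorem \ref{th1}\\\hline
(rSNS) & $g\in B^0_{p,q}(\T^d)$, $q>2$ & fails, Theorem \ref{th3}\\\hline
(pSNS) & $V\in B^{-\alpha}_{p,\infty}(\T^d)$, $p>4$, $\alpha<1/2-2/p$ & holds, Theorem \ref{th2}\\\hline
(pSNS) & $V\in B^{-1/2}_{\infty,\infty}(\T^d)$ & fails, Theorem \ref{th3}\\\hline
\end{tabular}
\caption{Large-data estimates in dimensions $d\geq3$}\label{tab}
\end{table}

Gaussian forces have an approximate solution in the whole range above this threshold.

\begin{corollary}\label{c2}
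Let $g$ be a centered, stationary, divergence-free Gaussian field on $\T^d$ with $\mathbb E|\widehat g(k)|^2\leq A|k|^{2\beta-d}$, where $\beta<\frac12$ and $A$ is arbitrary. Let $g^n$ be its truncation to $|k|\leq n$, and let $V^n=g^n+\cB(g^n,g^n)$. Then $V^n$ and $\cB(V^n,V^n)$ converge in probability to distributions, denoted by $V$ and $\cB(V,V)$. Almost surely, {\rm(rSNS)} has a solution $u=V+v$, in the sense that $\N(v)<\infty$ and $v$ solves {\rm(pSNS)}.

Moreover, there are random variables $\Xi_n$, with every moment bounded uniformly in $n$, such that all smooth solutions $u^n$ with datum $g^n$ satisfy $\N(u^n-V^n)\leq\Xi_n$.
\end{corollary}

If $f$ is white noise, then $\beta=(d-4)/2$. Hence Corollary \ref{c2} applies for $d=4$, where $g$ is not a function. The case $d=5$ lies exactly at the threshold and is not covered.

\begin{remark}\rm
We claim no uniqueness for large data, and for $d\geq5$ we do not claim that the solutions lie in a critical space. We do not know whether the integrability exponent $4$ can be lowered when $d\geq4$, nor whether the condition $\alpha<\frac12-\frac2p$ is optimal for finite $p$.
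\end{remark}

\subsection{Main Ideas}

The energy identity for $w=u-g$ contains the term $\int g\cdot(w\cdot\na w)$. It is quadratic in $w$, so it can be absorbed only for small $g$. We avoid it by duality. If $\phi$ solves the adjoint Oseen system
$$-\De\phi-\PP(u\cdot\na\phi)=h,$$
then $\int u\cdot h=-\int g\cdot\De\phi$, and everything depends on the growth of $\De\phi$ with the drift $u$. Moving the drift term to the right-hand side gives linear growth, which is too much. We show that the $\dot H^1$ part of the drift costs only the \emph{square root} of its norm, provided that $\De\phi$ is measured in $\B^0_{4/3,2}$. Indeed, after frequency localization the transport term drops out of every truncated energy identity, and it leaves only a commutator in $L^1$.

The use of truncations with an $L^1$ source, and the exponent $4/3$, come from the estimates of Constantin \cite{Con} and Lions \cite{Lions} for second derivatives of Leray--Hopf solutions. Without the $L^1$ source, Lemma \ref{l1} below is a form of the Bernstein-type inequality of Danchin \cite{Dan} and Planchon \cite{Pla}. Lemma \ref{l2} is a commutator estimate of a standard kind \cite{BCD}.

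For Theorem \ref{th2} we cut $V$ at a frequency comparable to the \emph{local} size of $v$. The lower frequencies are treated as a large datum in $Z$, and the higher ones as a perturbation. Frequency cuts that depend on the solution appear in the work of Gubinelli and Hofmanov\'a \cite{GH} and of Hairer and Rosati \cite{HR} on singular stochastic equations. The expansion in Corollary \ref{c2} follows Da Prato and Debussche \cite{DD}. The first example in Theorem \ref{th3} uses lacunary oscillations as in \cite{Tsu,TsuT,Fujii}. The second is a version of the anisotropic kinetic alpha effect of Frisch, She and Sulem \cite{FSS}.

\section{Preliminaries}

We abbreviate $\|\cdot\|_{L^p}$ to $\|\cdot\|_p$. Fix a smooth radial nonincreasing function $\chi$ that equals $1$ for $|\xi|\leq\frac34$ and vanishes for $|\xi|\geq\frac43$. Set
$$\dot S_j=\chi(2^{-j}D),\qquad \Dj_j=\dot S_{j+1}-\dot S_j,\qquad
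\|F\|_{\B^s_{p,q}}=\big\|\big(2^{js}\|\Dj_jF\|_p\big)_{j\in\mathbb Z}\big\|_{\ell^q}.$$
The spectrum of $\Dj_jF$ lies in $2^j\mathcal C$, where $\mathcal C=\{\frac34\leq|\xi|\leq\frac83\}$. On $\T^d$ only $j\geq-1$ occurs and we omit the dot on $B$. There, Fourier multipliers act by convolution on $\R^d$ with the periodic extension. On $\R^d$ we realize $\dot H^1$ in $L^{2d/(d-2)}$ and $Z$ in $L^4$.

Let $Z'=\B^0_{4/3,2}$. Let $\mathcal V$ be the space of divergence-free Schwartz fields whose spectrum is compact and avoids the origin (trigonometric polynomials on $\T^d$). We use the following standard facts; see \cite[Chapter 2]{BCD}.

\begin{itemize}
\item If $F$ has spectrum in an annulus of size $2^j$, then $\|\na F\|_p\approx2^j\|F\|_p$. A multiplier that is smooth away from $0$ and homogeneous of degree $s$ acts on such $F$ with norm at most $C2^{js}$ in $L^p$, for $1\leq p\leq\infty$.
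\item $Z\hookrightarrow L^4$, $L^{4/3}\hookrightarrow Z'$, and $Z$ is the dual of $Z'$. The projection $\PP$ is bounded on these four spaces.
\item $\mathcal V$ is dense among the divergence-free fields of $\dot H^1$, of $Z$ and of $H^1\cap W^{2,4/3}$.
\end{itemize}

Directly from the definitions,
\begin{equation}\label{basic}
\E(a+c)\leq8\big(\E(a)+\E(c)\big),\qquad \E(Ja)\leq\E(a),\qquad \|\na\cB(a,c)\|_2\leq C\|a\otimes c\|_2.
\end{equation}
Here and below, $J$ denotes either the identity or convolution with a nonnegative, smooth, compactly supported kernel of mass one.

\section{Proof of Theorems}

\subsection{The Oseen system with a large drift}

\begin{lemma}\label{l1}
Let $\mu\geq0$, let $w\in L^4$ be divergence-free, and let $F\in L^{4/3}$ be a real function with spectrum in $2^j\mathcal C$. If
$$(\mu-\De-w\cdot\na)F=F_1+F_2,\qquad F_1\in L^{4/3},\quad F_2\in L^1,$$
then, with a constant that depends only on $d$,
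$$4^j\|F\|_{4/3}\leq C\|F_1\|_{4/3}+C2^j\|F_2\|_1^{1/2}\|F\|_2^{1/2}.$$
\end{lemma}

{\bf Proof.}\; The function $F$ and its derivatives lie in $L^{4/3}\cap L^\infty$. Put $a=\|F\|_{4/3}$ and $b=\|F\|_2$, and assume $F\neq0$. For $T,\eta>0$ let
$$\theta(s)=\operatorname{sgn}(s)\big[(\min(|s|,T)+\eta)^{1/3}-\eta^{1/3}\big].$$
This function is Lipschitz and nondecreasing, and $|\theta(s)|\leq\min(|s|,T)^{1/3}$. Multiply the equation by $\theta(F)$ and integrate. The term with $\mu$ is nonnegative. The drift term is $-\int w\cdot\na\Theta(F)$ with $\Theta(s)=\int_0^s\theta$, and it vanishes because $\Theta(F)\in W^{1,4/3}$. Letting $\eta\to0$, we find
$$\frac13\int_{\{0<|F|<T\}}|F|^{-2/3}|\na F|^2\leq I:=\|F_1\|_{4/3}\,a^{1/3}+\|F_2\|_1\,T^{1/3}.$$
Recall that $\na F=0$ almost everywhere on $\{F=0\}$. The inequalities of H\"older and Chebyshev give
\begin{align*}
\|\mathbf 1_{\{|F|<T\}}\na F\|_{4/3}&\leq(3I)^{1/2}a^{1/3},\\
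\|\mathbf 1_{\{|F|\geq T\}}\na F\|_{4/3}&\leq\|\na F\|_2\,|\{|F|\geq T\}|^{1/4}\leq C2^jb^{3/2}T^{-1/2}.
\end{align*}
On the other hand, $\|\na F\|_{4/3}\geq c2^ja$. Choose $T=C_1b^3a^{-2}$, with $C_1$ so large that the second bound is at most $c2^{j-1}a$. Then
$$4^ja^2\leq CIa^{2/3}\leq C\|F_1\|_{4/3}\,a+C\|F_2\|_1\,b,$$
and the lemma follows. \qed

The operator $P_j=\PP\Dj_j$ is convolution with $K_j=2^{jd}K(2^j\cdot)$, where $K$ is a matrix of Schwartz functions.

\begin{lemma}\label{l2}
Let $w\in\dot H^1\cap L^4$ be divergence-free, let $\phi\in H^1$, and put $R_j=P_j(w\cdot\na\phi)-w\cdot\na P_j\phi$. Then
$$\sum_j4^j\|R_j\|_1^2\leq C\|\na w\|_2^2\|\na\phi\|_2^2.$$
\end{lemma}

{\bf Proof.}\; Write $\phi=\dot S_{j-2}\phi+\psi_j$. The spectrum of $\dot S_{j-2}\phi$ lies in $\{|\xi|\leq2^j/3\}$. It is therefore annihilated by $P_j$, and its contribution to $R_j$ is
$$\sum_{|l-j|\leq2}P_j\big(\Dj_lw\cdot\na\dot S_{j-2}\phi\big).$$
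Since $\D w=0$, an integration by parts shows that the contribution of $\psi_j$ is
$$\sum_k\int_{\R^d}\pa_kK_j(y)\,\big(w_k(x-y)-w_k(x)\big)\,\psi_j(x-y)\dd y.$$
We have $\|w(\cdot-y)-w\|_2\leq|y|\,\|\na w\|_2$ and $\int|y||\na K_j(y)|\dd y\leq C$. Hence
$$\|R_j\|_1\leq C\|\na\phi\|_2\sum_{|l-j|\leq2}\|\Dj_lw\|_2+C\|\na w\|_2\|\psi_j\|_2.$$
By Plancherel's theorem, $\sum_l4^l\|\Dj_lw\|_2^2\leq C\|\na w\|_2^2$ and $\sum_j4^j\|\psi_j\|_2^2\leq C\|\na\phi\|_2^2$. \qed

The next proposition is the core of the paper. The drift enters its right-hand side with the power $\frac12$.

\begin{proposition}\label{pro1}
Let $\ep\geq0$. Let $b,u\in L^4$ be divergence-free, and assume $\E(b)+\E(g)<\infty$. If
\begin{equation}\label{oseen}
(\ep-\De)u+\PP\D(b\otimes u)=-\De g
\end{equation}
when tested against $\mathcal V$, then, with $C=C(d)$,
$$\E(u)\leq C\,\E(g)+C\,\E(b)^{1/2}\E(g)^{1/2}.$$
\end{proposition}

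{\bf Proof.}\; Take decompositions $b=w+z$ and $g=g_1+g_2$ as in \eqref{E}. Note that $w=b-z\in L^4$. Put $\kappa=\|\na w\|_2^{1/2}+\|z\|_Z$, and fix $h\in\mathcal V$ and $\mu>0$.

{\bf Step 1: the adjoint system.}\; There is a divergence-free $\phi\in H^1$ such that
\begin{equation}\label{adj}
(\mu-\De)\phi=h+\PP(b\cdot\na\phi),\qquad \mu\|\phi\|_2^2+\|\na\phi\|_2^2\leq\|h\|_{\dot H^{-1}}^2.
\end{equation}
For bounded $b$ this is the Lax--Milgram lemma, because the drift term is skew. In general we mollify $b$ and take a weak limit. The right-hand side of the equation lies in $L^{4/3}$. Thus $\phi\in W^{2,4/3}$, and $\|\mu\phi\|_{4/3}$ is bounded independently of $\mu$.

{\bf Step 2: second derivatives.}\; The block $\phi_j=\Dj_j\phi=P_j\phi$ solves
$$(\mu-\De-w\cdot\na)\phi_j=\big[\Dj_jh+P_j(z\cdot\na\phi)\big]+R_j.$$
Apply Lemma \ref{l1} to each component, square, and sum over $j$. This gives
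$$\|\De\phi\|_{Z'}^2\leq C\|h\|_{Z'}^2+C\|z\cdot\na\phi\|_{4/3}^2+C\sum_j\big(2^j\|R_j\|_1\big)\big(2^j\|\phi_j\|_2\big).$$
By Lemma \ref{l2}, the last sum is at most $C\|\na w\|_2\|\na\phi\|_2^2$. With \eqref{adj} we obtain
\begin{equation}\label{second}
\|\De\phi\|_{Z'}\leq C\|h\|_{Z'}+C\kappa\|h\|_{\dot H^{-1}}.
\end{equation}

{\bf Step 3: duality.}\; For $\varphi\in\mathcal V$, equation \eqref{oseen} reads
$$\int u\cdot\big((\ep-\De)\varphi-b\cdot\na\varphi\big)=\int\na g_1:\na\varphi-\int g_2\cdot\De\varphi.$$
Every term is continuous on $H^1\cap W^{2,4/3}$, so we may take $\varphi=\phi$. Since $\PP u=u$,
$$\int u\cdot h=\int\na g_1:\na\phi-\int g_2\cdot\De\phi+(\mu-\ep)\int u\cdot\phi.$$
If $\ep>0$ we choose $\mu=\ep$. If $\ep=0$ we let $\mu\to0$. Then $\mu\phi$ tends to zero in $L^2$ and is bounded in $L^{4/3}$, so the last term tends to zero. In both cases, \eqref{adj} and \eqref{second} yield
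$$\Big|\int u\cdot h\Big|\leq\big(\|\na g_1\|_2+C\kappa\|g_2\|_Z\big)\|h\|_{\dot H^{-1}}+C\|g_2\|_Z\|h\|_{Z'}\qquad(h\in\mathcal V).$$
Apply the Hahn--Banach theorem to the diagonal copy of $\mathcal V$ in $\dot H^{-1}\times Z'$, and then apply $\PP$. We get divergence-free fields $w'\in\dot H^1$ and $z'\in Z$ such that $u-w'-z'$ annihilates $\mathcal V$ and
$$\|\na w'\|_2\leq\|\na g_1\|_2+C\kappa\|g_2\|_Z,\qquad\|z'\|_Z\leq C\|g_2\|_Z.$$
The divergence-free field $u-w'-z'$ has spectrum in $\{0\}$. It vanishes, by integrability on $\R^d$ and by the mean condition on $\T^d$. Therefore
$$\E(u)\leq C\big(\|\na g_1\|_2^2+\kappa^2\|g_2\|_Z^2+\|g_2\|_Z^4\big).$$
It remains to take the infimum over the two decompositions. \qed

{\bf Proof of Theorem \ref{th1}.}\; (i) If $u\in L^4$ is a solution, then $u-g=\cB(u,u)\in\dot H^1$, so $\E(u)<\infty$. Proposition \ref{pro1} with $b=u$ and $\ep=0$, followed by Young's inequality, gives \eqref{main}.

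(ii) We may assume $g\neq0$. Write $g=g_1+g_2$ with $\|\na g_1\|_2^2+\|g_2\|_Z^4\leq2\E(g)$. Approximate $g_1$ in $\dot H^1$ and $g_2$ in $Z$ by elements of $\mathcal V$, and call the sum of the approximations $g^n$. Let $J_n$ be the mollifier at scale $1/n$, and consider
\begin{equation}\label{approx}
(n^{-1}-\De)u^n+\PP\D(J_nu^n\otimes u^n)=-\De g^n,\qquad\D u^n=0.
\end{equation}
The usual energy estimate and Galerkin's method give a solution in $H^1$. Its drift has bounded derivatives of all orders, so $u^n\in H^k$ for all $k$. By Proposition \ref{pro1} and \eqref{basic},
$$\limsup_n\E(u^n)\leq C\limsup_n\E(g^n)\leq C\E(g).$$
In particular $u^n$, $g^n$ and $J_nu^n\otimes u^n$ are bounded in $L^1+L^\infty$, and $u^n$ is bounded in $L^s_{\rm loc}$ for some $s>2$. From \eqref{approx},
$$u^n-g^n=-(n^{-1}-\De)^{-1}\big[n^{-1}g^n+\PP\D(J_nu^n\otimes u^n)\big].$$
Hence $\|\Dj_j(u^n-g^n)\|_{L^1+L^\infty}\leq C2^{-j}$ for $j\geq0$, uniformly in $n$. It follows that $(u^n)$ is precompact in $L^1_{\rm loc}$, and therefore in $L^2_{\rm loc}$. A limit point solves (rSNS). It satisfies \eqref{main} because bounded sets of $\dot H^1$ and of $Z$ are weakly precompact. \qed

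\subsection{Negative regularity}

In this subsection $\Omega=\T^d$. By the embeddings of Besov spaces on the torus, we may assume
$$4<p<\infty,\qquad 0<\alpha<\tau:=\frac12-\frac2p,\qquad\sigma:=\tau-\alpha>0.$$
The symbol $C_M$ stands for a quantity bounded by $CM^K$, with $C$ and $K$ depending only on $d,p,\alpha$.

Let $V,r$ be smooth and as in Theorem \ref{th2}, and let $v$ be a smooth solution of
\begin{equation}\label{pJ}
v=r+\cB(V,v)+\cB(Jv,V)+\cB(Jv,v).
\end{equation}
Put $X=1+\E(v)^{1/2}$ and $Y=\|v\|_{B^{1/2}_{2,\infty}}$. Fix a divergence-free decomposition
\begin{equation}\label{wz}
v=w+z,\qquad\|\na w\|_2\leq X,\qquad\|z\|_Z\leq X^{1/2}.
\end{equation}
Poincar\'e's inequality gives $\|w\|_2+\|v\|_2\leq CX$. Every Lebesgue or Besov bound on $v,w,z$ holds also for $Jv,Jw,Jz$.

\begin{lemma}\label{l3}
We have $Y\leq C_MX$.
\end{lemma}

{\bf Proof.}\; Let $\frac1\rho=\frac12+\frac1p$ and $a\in\{v,Jv\}$. Split $V=\dot S_{j+3}V+\sum_{k\geq j+3}\Dj_kV$. For $k\geq j+3$, only frequencies of $a$ of size $2^k$ contribute to $\Dj_j(\Dj_kV\otimes a)$. Thus
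$$\|\Dj_j(V\otimes a)\|_\rho\leq CM2^{j\alpha}\|a\|_2+CM\sum_{k\geq j+3}2^{k(\alpha-1/2)}Y\leq CM2^{j\alpha}Y.$$
By \eqref{pJ} and \eqref{wz} we have $\Dj_jz=F_1+F_2+F_3+F_4$, where
\begin{align*}
F_1&=\Dj_j\big(r-w+\cB(Jz,z)\big), &\|F_1\|_2&\leq C2^{-j/2}(M+X),\\
F_2&=\Dj_j\big(\cB(Jw,z)+\cB(Jz,w)\big), &\|F_2\|_{4/3}&\leq C2^{-j}X^{3/2},\\
F_3&=\Dj_j\cB(Jw,w), &\|F_3\|_1&\leq C4^{-j}\|Jw\cdot\na w\|_1\leq C4^{-j}X^2,\\
F_4&=\Dj_j\big(\cB(V,v)+\cB(Jv,V)\big), &\|F_4\|_\rho&\leq C2^{-j(1-\alpha)}MY.
\end{align*}
At each point, $|\Dj_jz|\leq4|F_i|$ for some $i$. Consequently
$$|\Dj_jz|\leq4\sum_{i=1}^4|F_i|^{\theta_i}|\Dj_jz|^{1-\theta_i},\qquad(\theta_1,\theta_2,\theta_3,\theta_4)=\Big(1,\frac12,\frac13,\frac p{p+4}\Big).$$
We take the $L^2$ norm, using H\"older's inequality and $\|\Dj_jz\|_4\leq X^{1/2}$. Since $\theta_4(1-\alpha)>\theta_4(1-\tau)=\frac12$ and $j\geq-1$, we get
$$2^{j/2}\|\Dj_jz\|_2\leq C(M+X)+C(MY)^{\theta_4}X^{(1-\theta_4)/2}.$$
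Also $2^{j/2}\|\Dj_jw\|_2\leq CX$, so $Y$ obeys the same bound. As $Y<\infty$ and $\theta_4<1$, Young's inequality finishes the proof. \qed

Interpolating between $L^2$ and $L^4$, we deduce
\begin{equation}\label{zk}
\|\Dj_kz\|_{p^*}\leq\|\Dj_kz\|_2^{2\tau}\|\Dj_kz\|_4^{1-2\tau}\leq C_M2^{-k\tau}X,\qquad\frac1{p^*}=\frac12-\frac1p.
\end{equation}

\begin{lemma}\label{l4}
For every integer $n\geq1$ there is a decomposition $V=V^\flat+V^\sharp$ into smooth divergence-free fields such that
$$\|V^\flat\|_Z^2+\E\big(\cB(V^\sharp,v)+\cB(Jv,V^\sharp)\big)^{1/2}\leq C_M\big(4^{n\alpha}+2^{-n\sigma}X\big).$$
\end{lemma}

{\bf Proof.}\; Let $m$ be the Hardy--Littlewood maximal function of $|v|+|Jv|$, so that $\|m\|_2\leq CX$. Put $V_j=\Dj_jV$ and $\widetilde P_j=P_{j-1}+P_j+P_{j+1}$. Then $V_j=\widetilde P_jV_j$. For $j>n$ define
$$A_j=\{m>2^j\}\cup\{|V_j|>2^{j/2}\},\qquad V_j^\sharp=\widetilde P_j(\mathbf 1_{A_j^c}V_j),$$
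and set
$$V^\flat=\sum_{j\leq n}V_j+\sum_{j>n}\widetilde P_j(\mathbf 1_{A_j}V_j),\qquad V^\sharp=\sum_{j>n}V_j^\sharp.$$
Both fields are smooth, because $A_j$ is empty for large $j$.

{\bf Estimate of $V^\flat$.}\; Since $p(\frac12-\alpha)>2$, Chebyshev's inequality gives
$$|A_j|\leq C4^{-j}X^2+M^p2^{-jp(1/2-\alpha)}\leq C_M4^{-j}X^2.$$
As $\frac14-\frac1p=\frac\tau2$, we get $\|\mathbf 1_{A_j}V_j\|_4\leq\|V_j\|_p|A_j|^{\tau/2}\leq C_M2^{-j\sigma}X^\tau$. Therefore
\begin{equation}\label{flat}
\|V^\flat\|_Z\leq C_M\big(2^{n\alpha}+2^{-n\sigma}X^\tau\big).
\end{equation}

For the other term let $a\in\{v,Jv\}$. In its product with $V_j^\sharp$, we split $a=\dot S_{j-3}a+(1-\dot S_{j-3})a$. The order of the two factors plays no role below.

{\bf Low frequencies of $a$.}\; The decay of the kernel of $\dot S_{j-3}$ gives
$$|\dot S_{j-3}a(x)|\leq C(1+2^j|x-y|)^{d+1}m(y)\qquad\text{for all }x,y\in\R^d.$$
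The kernel of $\widetilde P_j$, multiplied by $(1+2^j|\cdot|)^{d+1}$, is bounded in $L^1(\R^d)$ uniformly in $j$. By the inequalities of Young and H\"older,
$$\|V_j^\sharp\otimes\dot S_{j-3}a\|_4\leq C\|\mathbf 1_{A_j^c}\,m\,V_j\|_4\leq C\|V_j\|_p\,\|\mathbf 1_{\{m\leq2^j\}}m\|_{2/\tau}\leq C_M2^{j\alpha}\,2^{j(1-\tau)}X^\tau.$$
The spectrum of $V_j^\sharp$ lies in $\{\frac382^j\leq|\xi|\leq\frac{16}32^j\}$, and that of $\dot S_{j-3}a$ lies in $\{|\xi|\leq\frac162^j\}$. Their product has spectrum in an annulus of size $2^j$, on which $\cB$ gains a factor $2^{-j}$. Hence
\begin{equation}\label{low}
\Big\|\sum_{j>n}\cB(V_j^\sharp,\dot S_{j-3}a)\Big\|_Z\leq C_M2^{-n\sigma}X^\tau.
\end{equation}

{\bf High frequencies of $a$.}\; By construction, $\|V_j^\sharp\|_\infty\leq C2^{j/2}$ and $\|V_j^\sharp\|_p\leq CM2^{j\alpha}$. We use the first bound on the part $w$ of $v$, and the second on the part $z$. By \eqref{wz} and \eqref{zk},
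$$\|V_j^\sharp\otimes(1-\dot S_{j-3})a\|_2\leq C2^{j/2}2^{-j}X+C_M2^{j\alpha}2^{-j\tau}X\leq C_M2^{-j\sigma}X.$$
With \eqref{basic} this yields
\begin{equation}\label{high}
\Big\|\na\sum_{j>n}\cB\big(V_j^\sharp,(1-\dot S_{j-3})a\big)\Big\|_2\leq C_M2^{-n\sigma}X.
\end{equation}
Since $X^{2\tau}\leq X$, the lemma follows from \eqref{flat}, \eqref{low} and \eqref{high}. \qed

{\bf Proof of Theorem \ref{th2}.}\; We first bound smooth solutions of \eqref{pJ}. Put $U=v+V^\flat$ and $b=Jv+V^\flat$. Expanding $\cB(b,U)$ and using \eqref{pJ}, we find $U=G+\cB(b,U)$, where
$$G=r+V^\flat-\cB(V^\flat,V^\flat)+\cB(V^\sharp,v)+\cB(Jv,V^\sharp).$$
Let $\Lambda=4^{n\alpha}+2^{-n\sigma}X$. By Lemma \ref{l4} and \eqref{basic},
$$\E(V^\flat)^{1/2}+\E(G)^{1/2}\leq C_M\Lambda,\qquad\E(b)^{1/2}\leq CX+C_M\Lambda.$$
Proposition \ref{pro1} gives $\E(U)\leq C_M(\Lambda^2+\Lambda X)$. Since $v=U-V^\flat$ and $\Lambda\geq1$, the same bound holds for $X^2$. Hence
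$$X\leq C_M\Lambda=C_M4^{n\alpha}+C_M2^{-n\sigma}X,$$
with $C_M$ independent of $n$ and $J$. Take the least $n\geq1$ for which $C_M2^{-n\sigma}\leq\frac12$. Then $2^n$ is bounded by a constant times a power of $M$, and so is $X$. By Lemma \ref{l3}, $\N(v)\leq CM^K$. When $J$ is the identity, this is the last assertion of the theorem.

For general data let $J_k$ be the mollifier at scale $1/k$. Put $V^k=J_kV$ and $r^k=J_kr$, which satisfy the hypothesis with the same $M$. In terms of $u=V^k+v$, equation \eqref{pJ} with data $(V^k,r^k,J_k)$ reads
$$u=\big[r^k+V^k-\cB(V^k,V^k)\big]+\cB\big(J_ku+V^k-J_kV^k,\,u\big).$$
The bracket is smooth, and the drift is smooth and divergence-free. The energy estimate and Galerkin's method give a solution, which is smooth by elliptic regularity. The corresponding fields $v^k$ satisfy $\N(v^k)\leq CM^K$.

Fix $s\in(\alpha,\frac12)$. Along a subsequence, $v^k$ and $J_kv^k$ converge in $H^s$ to a field $v$, while $V^k\to V$ in $H^{-s}$. All products in \eqref{pJ} therefore converge in $\mathcal D'$. The limit solves (pSNS), and $\N(v)\leq CM^K$ by lower semicontinuity. \qed

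\subsection{Construction of the counterexamples}

The fields below depend only on $x_1,x_2,x_3$. We shall use the elementary bound
\begin{equation}\label{wiener}
\|F\|_{B^s_{\infty,1}}\leq C\sum_{k\neq0}|k|^s|\widehat F(k)|.
\end{equation}

{\bf Proof of Theorem \ref{th3} (i).}\; Let
$$U=(\log n)\sin x_2,\qquad\omega=\sqrt{2/n}\sum_{k=n+1}^{2n}\cos(2^kx_3),\qquad W=\omega\,(U'e_1+e_2),\qquad u_n=Ue_1+W.$$
Both $u_n$ and $u_n\cdot\na u_n=(\omega U'+\omega^2U'')e_1$ are divergence-free. Hence $u_n$ solves (rSNS) with
$$g_n=W+(-\De)^{-1}\big[\omega U'+(\omega^2-1)U''\big]e_1.$$
The functions $\omega$ and $\omega^2-1$ contain only frequencies of size at least $2^{n+1}$, and their Fourier coefficients have absolute sum at most $Cn$. Each dyadic block of $W$ involves a bounded number of the cosines. With \eqref{wiener} we get, for $q>2$,
$$\|g_n\|_{B^0_{\infty,q}}\leq C\log n\,\big(n^{\frac1q-\frac12}+n4^{-n}\big)\longrightarrow0.$$
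However, $\int u_n\cdot e_1\sin x_2\dd x=c\log n$ with $c>0$. \qed

{\bf Proof of Theorem \ref{th3} (ii).}\; Choose a smooth function $\gamma$ with $\gamma(t+\pi)=-\gamma(t)$ and $\gamma=1$ on $[-\frac{3\pi}8,\frac{3\pi}8]$. Choose a smooth $\pi$-periodic function $\zeta$ that equals $1$ on $[-\frac\pi8,\frac\pi8]$ and is supported in $(-\frac\pi4,\frac\pi4)+\pi\mathbb Z$. Put
$$\gamma_1=\gamma(x_3),\quad\gamma_2=\gamma(x_3-\tfrac\pi2),\quad\zeta_1=\zeta(x_3),\quad\zeta_2=\zeta(x_3-\tfrac\pi2).$$
The supports of $\zeta_1$ and $\zeta_2$ are disjoint. For $\{i,l\}=\{1,2\}$, the function $\gamma_i$ is locally equal to $\pm1$ near $\operatorname{supp}\zeta_i$, and $\zeta_i=1$ on $\operatorname{supp}\gamma_l'$. Define the divergence-free fields
\begin{align*}
U&=n(\gamma_1e_1+\gamma_2e_2),\\
W^i&=\sqrt{2n}\,\big[(\zeta_ie_3-\gamma_l'e_l)\cos(nx_i)-n^{-1}\zeta_i'\sin(nx_i)\,e_i\big],\qquad Q^i=n^{-1}\gamma_i\pa_iW^i.
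\end{align*}
With $W=W^1+W^2$ and $Q=Q^1+Q^2$, set
$$V_n=Q-W,\qquad v_n=U+W.$$
All frequencies of $V_n$ have size at least $n$, so $\|V_n\|_{B^{-1/2}_{\infty,\infty}}\leq C$ by \eqref{wiener}. The average of $v_n$ over $(x_1,x_2)$ is $U$, so $(v_n)$ is unbounded in $\mathcal D'$.

We have $V_n+v_n=U+Q$, $U\cdot\na U=0$ and $U\cdot\na Q^i=\pa_i^2W^i$. Therefore $v_n$ solves (pSNS) with $r_n=(-\De)^{-1}\PP F$, where
\begin{align*}
F&=-\De v_n+\D\big((U+Q)\otimes(U+Q)-V_n\otimes V_n\big)\\
&=-\pa_3^2U-\pa_3^2W+Q\cdot\na U+\D(Q\otimes W+W\otimes Q-W\otimes W).
\end{align*}
Let $\langle\cdot\rangle$ denote the average over $(x_1,x_2)$. Products of fields with different superscripts vanish, and $Q^i\otimes W^i+W^i\otimes Q^i=n^{-1}\gamma_i\pa_i(W^i\otimes W^i)$ has average zero. Moreover,
$$\langle W_3W\rangle=n(\zeta_1^2+\zeta_2^2)e_3-\pa_3U.$$
It follows that $\langle F\rangle=-n\na(\zeta_1^2+\zeta_2^2)$, which is annihilated by $\PP$.

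The rest of $F$ is a sum of terms $a(x_3)e^{\mathrm{i}knx_i}$ with $i\in\{1,2\}$ and $k\in\{\pm1,\pm2\}$. Their amplitudes satisfy $\|a\|_{C^2}\leq Cn^{3/2}$. Indeed, $\pa_3^2W$ contributes $O(n^{1/2})$ and $Q\cdot\na U$ contributes $O(n^{3/2})$. The last term of $F$ contributes $O(n)$, because the $i$-th components of $W^i$ and $Q^i$ are $O(n^{-1/2})$. By \eqref{wiener}, $\|r_n\|_{B^{1/2}_{\infty,\infty}}\leq Cn^{-3/2}n^{3/2}=C$. \qed

\section{Appendix}

This appendix contains the probabilistic estimates behind Corollary \ref{c2}.

\begin{lemma}\label{A1}
Let $F$ be a stationary random field on $\T^d$ whose Fourier coefficients lie in the sum of the Wiener chaoses of order at most three. Assume $\mathbb E|\widehat F(k)|^2\leq A|k|^{2s-d}$ for $k\neq0$. Then, for $s'>s$ and $1\leq m<\infty$,
$$\mathbb E\|F\|^m_{B^{-s'}_{\infty,\infty}}\leq CA^{m/2}.$$
\end{lemma}

{\bf Proof.}\; By stationarity, distinct Fourier coefficients are orthogonal, so $\mathbb E|\Dj_jF(x)|^2\leq CA4^{js}$. Gaussian hypercontractivity \cite[Theorem 5.10]{Jan} gives $\mathbb E\|\Dj_jF\|_m^m\leq CA^{m/2}2^{jsm}$. We may assume $d/m<s'-s$. It remains to use $\|\Dj_jF\|_\infty\leq C2^{jd/m}\|\Dj_jF\|_m$ and to sum over $j$. \qed

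{\bf Proof of Corollary \ref{c2}.}\; We may assume $\beta>0$. Fix $\alpha\in(\beta,\frac12)$ and put $H^n=\cB(g^n,g^n)$. The residual of $V^n=g^n+H^n$ is
$$r^n=g^n+\cB(V^n,V^n)-V^n=\cB(g^n,H^n)+\cB(H^n,g^n)+\cB(H^n,H^n).$$
Below, $k\neq0$, sums run over $l\notin\{0,k\}$, and constants may depend on $A$. The coefficients $\widehat g(k)$ and $\widehat g(l)$ pair only when $k+l=0$. Since $0<4\beta<2\leq d$, Wick's formula gives
$$\mathbb E|\widehat{H^n}(k)|^2\leq C|k|^{-2}\sum_l|l|^{2\beta-d}|k-l|^{2\beta-d}\leq C|k|^{4\beta-2-d}.$$
The $k$-th coefficient of $g^n\otimes H^n$ has components in the third and the first chaos. The variance of the former is at most
$$C\sum_l|l|^{2\beta-d}|k-l|^{4\beta-2-d}\leq C|k|^{2\beta-d}.$$
The two factors inside $H^n$ cannot pair with each other, since $H^n$ has no zero mode. Hence the component in the first chaos is a linear map applied to $\widehat g(k)$. Since $2\beta<1$, the norm of this map is at most
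$$C\sum_l|l|^{2\beta-d}|k-l|^{-1}\leq C.$$

These bounds are uniform in $n$. All the sums converge absolutely, so each Fourier coefficient converges in mean square as $n\to\infty$. Differences of two terms of a sequence therefore satisfy the hypothesis of Lemma \ref{A1}, for any slightly larger exponent, with a constant that tends to zero. It follows that $g^n$ and $g^n\otimes H^n$ (modulo its mean) converge in $B^{-\alpha}_{\infty,\infty}$, and that $H^n$ converges in $B^{1-2\alpha}_{\infty,\infty}\hookrightarrow L^\infty$, with all moments. Consequently
$$V^n\to V\ \text{ in }B^{-\alpha}_{\infty,\infty},\qquad r^n\to r\ \text{ in }B^{1-\alpha}_{\infty,\infty}\hookrightarrow B^{1/2}_{\infty,\infty},$$
with all moments, and $\cB(V^n,V^n)=r^n+V^n-g^n$ converges as well.

Theorem \ref{th2} with $p=\infty$, applied to $(V,r)$, gives the solution. Applied to $(V^n,r^n)$, it gives the last assertion with $\Xi_n=C\big(1+\|V^n\|_{B^{-\alpha}_{\infty,\infty}}+\N(r^n)\big)^K$. \qed

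\end{document}
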